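\documentclass{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Q}{\mathfrak{Q}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\bk}[2]{\langle{#1}|{#2}\rangle}
\newcommand{\uu}{\uparrow}
\newcommand{\dd}{\downarrow}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\HX}{H_{\textup{\tiny XYZ}}}
\newcommand{\hB}{h_{\textup{\tiny B}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\title{\Large\bf On the supersymmetric eight-vertex model on a strip:\\
an elementary derivation of the largest eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
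The eight-vertex model on a strip is considered for weights that satisfy
$(a^2+ab)(b^2+ab)=(c^2+ab)(d^2+ab)$. Hagendorf and Li\'enardy found boundary conditions for which its transfer matrix has the eigenvalue $\Lambda_L=(a+b)^{2L}\tr(K^+K^-)$. The eigenvector is the ground state of a supersymmetric XYZ chain, and $\Lambda_L$ is the largest eigenvalue if the weights are positive. A short proof of these results is given. It reduces the problem to four $2\times2$ matrices, whose relations are read off from the Hamiltonian density. No theta functions, Yang--Baxter or reflection equations, or cohomology computations are needed. It is also shown that the non-degeneracy of $\Lambda_L$ can fail at finitely many non-positive weights, and only there.
\end{abstract}

\section{Introduction}

The subject of this article is the eight-vertex model with non-zero complex weights $a,b,c,d$ such that
\begin{equation}\label{eq:weights}
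(a^2+ab)(b^2+ab)=(c^2+ab)(d^2+ab).
\end{equation}
Stroganov \cite{S01} predicted that its periodic transfer matrix has the eigenvalue $(a+b)^L$ for odd $L$. Hagendorf and Li\'enardy proved this \cite{HL18} by means of a lattice supersymmetry, which had been found for the XXZ chain in \cite{YF04} and for the XYZ chain in \cite{HF12,H13}. In \cite{HL20}, they obtained the analogous results on a strip. Our purpose is to give a simpler, self-contained proof of the three main theorems of \cite{HL20}.

Throughout, $L\geqslant1$ and $0<\zeta<1$. For a complex number $y$, we set
\[
(n_1,n_2,n_3)=\frac{(2\,\mathrm{Re}\,y,\ 2\,\mathrm{Im}\,y,\ 1-|y|^2)}{1+|y|^2},\qquad
(J_1,J_2,J_3)=\Bigl(1+\zeta,\ 1-\zeta,\ \frac{\zeta^2-1}{2}\Bigr).
\]
The spin chain of \cite{HL20} has the Hilbert space $V^L=V^{\otimes L}$, where $V=\mathbb C^2$, and the Hamiltonian
\begin{equation}\label{eq:H}
\begin{gathered}
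\HX=-\frac12\sum_{j=1}^{L-1}\sum_{\alpha=1}^3J_\alpha\sigma^\alpha_j\sigma^\alpha_{j+1}+(\hB)_1+(\hB)_L,\\
\hB=-\frac12\bigl(J_1n_1\sigma^1+J_2n_2\sigma^2-J_3n_3\sigma^3\bigr).
\end{gathered}
\end{equation}

\paragraph{Supersymmetry.}
The chain comes with a supercharge $\Q:V^L\to V^{L+1}$, which we recall in Section~\ref{sec:susy}. A \emph{singlet} is a state killed by $\Q$ and, if $L\geqslant2$, by $\Q^\dagger$.

\begin{theorem}\label{thm:1}
The ground-state space of $\HX$ coincides with the space of singlets if and only if
\begin{equation}\label{eq:P}
P:=\zeta(1+y^4)-(3-\zeta^2)y^2=0 .
\end{equation}
In that case it has dimension one, and the ground-state energy is
\[
E_0=-\tfrac14(L-1)(3+\zeta^2)-\tfrac12(1+\zeta)^2.
\]
\end{theorem}

Equation \eqref{eq:P} says that $y^2+y^{-2}=(3-\zeta^2)/\zeta$, which exceeds $2$. Its solutions are therefore real, with $n_2=0$ and $n_1n_3\neq0$.

\paragraph{The transfer-matrix eigenvalue.}
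Let $y$ solve \eqref{eq:P}, and let the weights obey \eqref{eq:weights} and $cd=\zeta ab$. In the basis $\ket{\uu\uu},\ket{\uu\dd},\ket{\dd\uu},\ket{\dd\dd}$, the $R$-matrix is
\[
R=\begin{pmatrix}a&0&0&d\\0&b&c&0\\0&c&b&0\\d&0&0&a\end{pmatrix}.
\]
Sklyanin's transfer matrix \cite{Sk88} is the trace over an auxiliary space $V_0=V$,
\[
\T=\tr_0\bigl(K_0^+UK_0^-\bar U\bigr),\qquad U=R_{0L}\cdots R_{01},\qquad \bar U=R_{01}\cdots R_{0L}.
\]
For real $y$, the $K$-matrices of \cite{HL20} are
\begin{equation}\label{eq:K}
K^-=1+n_1\frac{ab+cd}{ac+bd}\,\sigma^1+n_3\frac{b^2-d^2}{2ab+b^2+d^2}\,\sigma^3,\qquad
K^+=K^-\big|_{c\leftrightarrow d}.
\end{equation}
We assume that they are defined, that is, that their denominators are non-zero. This forces $a+b\neq0$, since otherwise \eqref{eq:weights} gives $c^2=-ab=b^2$ or $d^2=-ab=b^2$.

\begin{theorem}\label{thm:2}
For all such weights, the singlet is an eigenvector of $\T$ with eigenvalue
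\[
\Lambda_L=(a+b)^{2L}\tr(K^+K^-).
\]
For given $L,\zeta,y$, this eigenvalue is non-degenerate, so that its eigenspace is the space of singlets, except for at most finitely many ratios $(a:b:c:d)$.
\end{theorem}

\begin{theorem}\label{thm:3}
If $a,b,c,d>0$, then $\Lambda_L$ is non-degenerate and is the largest eigenvalue of $\T$.
\end{theorem}

The non-degeneracy is stated in \cite{HL20} without exceptions. The argument given there takes a derivative with respect to the spectral parameter. It thus applies to vectors that satisfy the eigenvalue equation for a whole family of weights, and Theorem~\ref{thm:2} contains this statement. For individual weights the exceptions cannot be removed, as two counterexamples in Section~\ref{sec:largest} show.

Three ingredients of our proof come from earlier work. The first is the supercharge of \cite{HL20}, together with the basis of $V$ in which it is simple. The second is the plan of commuting $\T$ with $\Q$ by a telescoping sum and then evaluating $\T$ between product states \cite{HL18,HL20}. For the six-vertex model, this commutation relation is due to Weston and Yang \cite{WY17}. The third is the use of positivity \cite{HL18,HL20}. Moreover, the idea of choosing vectors for which a block of $R$ is singular is Baxter's pair propagation through a vertex \cite[Chapters 9 and 10]{B82}.

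The simplification comes from two formulas, \eqref{eq:det} and \eqref{eq:N} below. The first identifies the determinant of a block of $R$ with a matrix element of the Hamiltonian density. The second recovers the boundary field from $K^-$. Once the Hamiltonian is written in supersymmetric form, all the local relations follow from them by $2\times2$ linear algebra. This replaces the elliptic parameterisations, the commutativity of transfer matrices, the (co)homology computations and the alternative decompositions of the singlet in \cite{HL20}. It also replaces the polynomial identities that are left there to direct calculation.

Apart from standard facts on algebraic functions in Section~\ref{sec:largest}, the only result that we quote is the Perron--Frobenius theorem \cite[Chapter 8]{M00}. It states that the spectral radius of an irreducible non-negative matrix is an algebraically simple eigenvalue with a positive eigenvector, and that no other eigenvalue has a positive eigenvector.

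Section~\ref{sec:susy} treats the spin chain and proves Theorem~\ref{thm:1}. Section~\ref{sec:tm} shows that the singlet has the eigenvalue $\Lambda_L$. Section~\ref{sec:largest} proves Theorem~\ref{thm:3} and the non-degeneracy in Theorem~\ref{thm:2}. Section~\ref{sec:conclusion} contains concluding remarks.

\section{Supersymmetry}\label{sec:susy}

We first exclude singlets for $P\neq0$. For $P=0$, we then write the Hamiltonian as an anticommutator and construct its ground state.

\subsection{The supercharge}

Written out in components, the local supercharge $\q:V\to V\otimes V$ of \cite{HL20} is
\begin{equation}\label{eq:q}
\begin{aligned}
\q\ket{\uu}&=y(\zeta y^2+\zeta^2-2)\ket{\uu\uu}+(\zeta-y^2)\bigl(\ket{\uu\dd}+\ket{\dd\uu}-y\ket{\dd\dd}\bigr),\\
\q\ket{\dd}&=(1-\zeta y^2)\bigl(\ket{\uu\uu}-y\ket{\uu\dd}-y\ket{\dd\uu}\bigr)+\bigl(\zeta+(\zeta^2-2)y^2\bigr)\ket{\dd\dd}.
\end{aligned}
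\end{equation}
Let $\q_j:V^L\to V^{L+1}$ apply $\q$ to the site $j$. The supercharge is $\Q=\sum_{j=1}^L(-1)^j\q_j$. For $L=1$, terms that involve $V^{L-1}$ are to be omitted in what follows.

Contracting \eqref{eq:q} with the covector $\bra{e}=y\bra{\uu}+\bra{\dd}$ gives
\begin{equation}\label{eq:counit}
(\bra{e}\otimes1)\,\q=(1\otimes\bra{e})\,\q=P\cdot 1 .
\end{equation}
This allows us to use the usual contraction of the bar complex of a unital algebra.

\begin{proposition}\label{prop:none}
If $P\neq0$, then the only singlet is the zero vector.
\end{proposition}
\begin{proof}
Let $S$ contract the first site with $\bra{e}$. Then $S\q_1=P$, and $S\q_j=\q_{j-1}S$ for $j\geqslant2$. Hence $S\Q+\Q S=-P$. The expectation value of the left-hand side in a singlet $\ket\psi$ is zero, so $P\bk{\psi}{\psi}=0$.
\end{proof}

\paragraph{Basis states.}
From now on, $P=0$. We define the real vectors
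\[
\ket{v_-}=\frac{\ket{\uu}-y\ket{\dd}}{\sqrt{1+y^2}},\quad
\ket{w_+}=\frac{y\ket{\uu}+\ket{\dd}}{\sqrt{1+y^2}},\quad
\ket{v_+}=\ket{w_+}-\gamma\ket{v_-},\quad
\ket{w_-}=\ket{v_-}+\gamma\ket{w_+},
\]
where
\[
\gamma=-\frac{(1-\zeta)y}{\zeta(1-y^2)}=-\frac{(1-\zeta)n_1}{2\zeta n_3}\neq0 .
\]
The first two vectors are orthonormal, and $\bk{w_\alpha}{v_\beta}=\delta_{\alpha\beta}$ for $\alpha,\beta=\pm$.

By \eqref{eq:counit}, the image of $\q$ is killed by $\bra{w_+}$ in either factor. It is therefore spanned by $\ket{v_-v_-}$. The coefficient of $\ket{\uu\dd}$ in \eqref{eq:q} is the covector $(\zeta-y^2)\bra{\uu}-y(1-\zeta y^2)\bra{\dd}$. Its values on $\ket{v_-}$ and $\ket{w_+}$ are in the ratio $\zeta(1-y^4):-(1-\zeta)y(1+y^2)$, which is $1:\gamma$. Thus, after a rescaling that does not affect the singlets,
\begin{equation}\label{eq:rankone}
\q=\ket{v_-v_-}\bra{w_-}.
\end{equation}
It follows that $\q_{k+1}\q_j=\q_j\q_k$ for $j\leqslant k$, so the terms of $\Q^2$ cancel in pairs. We obtain
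\begin{equation}\label{eq:closed}
\Q^2=0,\qquad \Q\ket{v_+}^{\otimes L}=0,\qquad \bra{w_+}^{\otimes(L+1)}\Q=0 .
\end{equation}

\subsection{The Hamiltonian}

We normalise the Hamiltonian density as
\begin{equation}\label{eq:h}
h=\frac{3+\zeta^2}{4}-\frac12\sum_{\alpha=1}^3J_\alpha\sigma^\alpha\otimes\sigma^\alpha
=\begin{pmatrix}1&0&0&-\zeta\\0&\frac{1+\zeta^2}{2}&-1&0\\0&-1&\frac{1+\zeta^2}{2}&0\\-\zeta&0&0&1\end{pmatrix}.
\end{equation}
The following lemma is the main calculation of this article.

\begin{lemma}\label{lem:h}
Let $\kappa=\zeta(3+\zeta)$, $\Pi=\ket{v_-}\bra{v_-}$, $\Gamma=\ket{v_-}\bra{w_-}$ and $\Omega=\ket{w_-}\bra{w_-}$. Then
\begin{align}
h&=\kappa\Bigl[(1+\gamma^2)\,\Pi\otimes\Pi-\Gamma\otimes\Gamma^\dagger-\Gamma^\dagger\otimes\Gamma+\tfrac12(\Omega\otimes1+1\otimes\Omega)\Bigr],\label{eq:hsusy}\\
\hB&=\tfrac12\kappa\,\Omega-\tfrac14(1+\zeta)^2.\label{eq:hBsusy}
\end{align}
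\end{lemma}
\begin{proof}
We use the Pauli matrices of the orthonormal basis $\ket{v_-},\ket{w_+}$. They are $X=n_3\sigma^1+n_1\sigma^3$, $\sigma^2$ and $Z=n_3\sigma^3-n_1\sigma^1$. In terms of them,
\[
\Pi=\frac{1+Z}{2},\qquad \Gamma=\frac{1+Z+\gamma X+\ii\gamma\sigma^2}{2},\qquad
\Omega=\frac{1+\gamma^2}{2}+\frac{1-\gamma^2}{2}Z+\gamma X.
\]
The single-site terms in the bracket of \eqref{eq:hsusy} cancel, and the bracket equals
\[
\frac{1+3\gamma^2}{4}-\frac12\Bigl[\frac{1-\gamma^2}{2}Z\otimes Z+\gamma(X\otimes Z+Z\otimes X)+\gamma^2(X\otimes X+\sigma^2\otimes\sigma^2)\Bigr].
\]
On the other hand, $\sigma^1=n_3X-n_1Z$ and $\sigma^3=n_1X+n_3Z$ give
\begin{gather*}
\sum_\alpha J_\alpha\sigma^\alpha\otimes\sigma^\alpha=J_Z\,Z\otimes Z+J'(X\otimes Z+Z\otimes X)+J_X\,X\otimes X+J_2\,\sigma^2\otimes\sigma^2,\\
\hB=\tfrac12(J_ZZ+J'X),
\end{gather*}
where $J_Z=J_3+\delta n_1^2$, $J_X=J_1-\delta n_1^2$, $J'=-\delta n_1n_3$ and $\delta=J_1-J_3=\frac12(3+2\zeta-\zeta^2)$.

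The equation $P=0$ is equivalent to $\delta n_1^2=2\zeta$. Hence $\delta n_3^2=\frac12(1-\zeta)(3+\zeta)$, and $\kappa\gamma^2=1-\zeta$. Consequently,
\[
J_X=J_2=\kappa\gamma^2,\qquad J_Z=\frac{\zeta^2+4\zeta-1}{2}=\kappa\,\frac{1-\gamma^2}{2},\qquad J'=-\frac{2\zeta n_3}{n_1}=\frac{1-\zeta}{\gamma}=\kappa\gamma .
\]
The constant terms agree because $\kappa(1+3\gamma^2)=3+\zeta^2$ and $\kappa(1+\gamma^2)=(1+\zeta)^2$.
\end{proof}

\subsection{The singlet}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
If $P\neq0$, the ground states are not singlets, by Proposition~\ref{prop:none}. Let $P=0$.

First, we expand the anticommutator as in \cite{YF04,H13}. For $k\geqslant j+2$, the term $\q_j^\dagger\q_k$ of $\Q^\dagger\Q$ cancels the term $\q_{k-1}\q_j^\dagger$ of $\Q\Q^\dagger$, and the same holds for the adjoint terms. This leaves
\[
\Q^\dagger\Q+\Q\Q^\dagger=\sum_{j=1}^L\q_j^\dagger\q_j+\sum_{j=1}^{L-1}\bigl(\q_j\q_j^\dagger-\q_{j+1}^\dagger\q_j-\q_j^\dagger\q_{j+1}\bigr).
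\]
By \eqref{eq:rankone}, we have $\q^\dagger\q=\Omega$, $\q\q^\dagger=(1+\gamma^2)\Pi\otimes\Pi$ and $\q_{j+1}^\dagger\q_j=\Gamma_j\Gamma^\dagger_{j+1}$. Lemma~\ref{lem:h} therefore yields
\[
\HX-E_0=\kappa\,(\Q^\dagger\Q+\Q\Q^\dagger).
\]
Thus $\HX\geqslant E_0$, and the states of energy $E_0$ are exactly the singlets.

Second, let $\ket\Psi$ be the component of $\ket{v_+}^{\otimes L}$ orthogonal to $\Q V^{L-1}$. By \eqref{eq:closed}, it is a singlet, and
\begin{equation}\label{eq:Psi}
\ket\Psi-\ket{v_+}^{\otimes L}\in\im\Q,\qquad \bra{w_+}^{\otimes L}\ket\Psi=1 .
\end{equation}
In particular $\ket\Psi\neq0$, so $E_0$ is the ground-state energy.

Third, conjugation by $\sigma^3_1\cdots\sigma^3_L$ replaces $y$ by $-y$ in $\HX$, so we may assume $y>0$. The off-diagonal entries of $\HX$ are then non-positive. They are negative for a flip of two adjacent spins and for a flip of the first spin, and these moves connect all basis states. By the Perron--Frobenius theorem, applied to $\lambda-\HX$ with $\lambda$ large, the ground state is unique up to a factor. It also follows that, for $y>0$, the components of $\ket\Psi$ are positive.
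\end{proof}

\section{The transfer-matrix eigenvalue}\label{sec:tm}

In this section, we cut $R$ into four $2\times2$ blocks and deduce their relations from Lemma~\ref{lem:h}. These relations give both the commutation of $\T$ with $\Q$ and the value of $\Lambda_L$. We write $s=a+b\neq0$. Given $cd=\zeta ab$, the condition \eqref{eq:weights} is equivalent to
\begin{equation}\label{eq:quadric}
a^2+b^2-c^2-d^2=(\zeta^2-1)ab .
\end{equation}

\subsection{Local relations}

Contracting the second factor of $R$ with a covector $\bra x=(x_1,x_2)$ and a vector $\ket z=(z_1,z_2)^t$ gives a matrix on $V_0$:
\[
M(x,z)=\begin{pmatrix}ax_1z_1+bx_2z_2&cx_2z_1+dx_1z_2\\ cx_1z_2+dx_2z_1&bx_1z_1+ax_2z_2\end{pmatrix}.
\]
Its trace is $s\bk{x}{z}$. By \eqref{eq:quadric} and \eqref{eq:h}, its determinant is
\begin{equation}\label{eq:det}
\begin{aligned}
\det M(x,z)&=ab\bigl[x_1^2z_1^2+x_2^2z_2^2+(\zeta^2-1)x_1x_2z_1z_2-\zeta(x_1^2z_2^2+x_2^2z_1^2)\bigr]\\
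&=ab\,\bra{xx}h\ket{zz}.
\end{aligned}
\end{equation}
We set $M_{\alpha\beta}=M(w_\alpha,v_\beta)$, and abbreviate
\[
A=M_{++},\qquad B=M_{+-},\qquad C=M_{-+},\qquad D=M_{--}.
\]

\begin{lemma}\label{lem:ABCD}
There is a basis $e_1,e_2$ of $V_0$ in which
\[
A=\begin{pmatrix}s&0\\0&0\end{pmatrix},\qquad D=\begin{pmatrix}0&0\\0&s\end{pmatrix},\qquad C=\begin{pmatrix}0&C_{12}\\C_{21}&0\end{pmatrix},
\]
with $C_{12}\neq0$ and $sB_{22}=\kappa\gamma ab\neq0$. Moreover, $\tr B=\det B=0$, so that $\im B=\ker B$. In particular,
\begin{equation}\label{eq:algebra}
AD=DA=0,\qquad B^2=0,\qquad D^2=sD,\qquad CD+DC=sC.
\end{equation}
\end{lemma}
\begin{proof}
We have $\tr A=s$ and $\tr B=\tr C=0$. The sum $A+D$ is the partial trace of $R$, which is $s\cdot1$.

Insert \eqref{eq:hsusy} into \eqref{eq:det}, and let $t$ be a variable. For $x=w_+$ and $z=v_++tv_-$, only the terms with $\Omega$ contribute. For $x=w_++tw_-$ and $z=v_+$, only $\Pi\otimes\Pi$ contributes. Hence
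\[
\det(A+tB)=\kappa\gamma ab\;t,\qquad \det(A+tC)=\kappa\gamma^2(1+\gamma^2)ab\;t^2 .
\]
Thus $A$ has the distinct eigenvalues $s$ and $0$. In its eigenbasis, the left-hand sides are $sB_{22}t+t^2\det B$ and $sC_{22}t+t^2\det C$. Comparing coefficients gives the value of $B_{22}$, as well as $\det B=0$, $C_{22}=0$ and $\det C\neq0$.
\end{proof}

From now on, indices of matrices on $V_0$ refer to the basis $e_1,e_2$.

\begin{lemma}\label{lem:K}
We have $DK^-A=BK^-D=0$ and $AK^+D=DK^+B=0$.
\end{lemma}
\begin{proof}
Write $K=K^-=1+k_1\sigma^1+k_3\sigma^3$ and $N=\tr_0(RK_0R)$. Multiplying out gives
\[
N=a^2+b^2+c^2+d^2+2(ac+bd)k_1\,\sigma^1+(a^2-b^2+c^2-d^2)k_3\,\sigma^3 .
\]
The coefficient of $\sigma^1$ is $2abJ_1n_1$. To find that of $\sigma^3$, we use
\begin{equation}\label{eq:k3}
(b^2-d^2)(a^2-b^2+c^2-d^2)=(c^2+d^2-a^2-b^2)(2ab+b^2+d^2).
\end{equation}
This holds because the difference of the two sides is twice the difference of the two sides of \eqref{eq:weights}. By \eqref{eq:quadric}, the coefficient of $\sigma^3$ is thus $-2abJ_3n_3$. With \eqref{eq:hBsusy}, we find, modulo multiples of the identity,
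\begin{equation}\label{eq:N}
N\equiv-4ab\,\hB\equiv-2\kappa ab\,\ket{w_-}\bra{w_-}.
\end{equation}

We now take the two off-diagonal elements of \eqref{eq:N}. The first is
\[
0=\bra{w_-}N\ket{v_+}=\tr(CKA+DKC)=2sC_{12}K_{21}.
\]
Hence $K_{21}=0$, which means $DKA=0$. For the second, note that $K_{21}=0$, $B_{11}=-B_{22}$ and $\tr K=2$ imply $(KB)_{11}=(BK)_{22}-2B_{22}$. Therefore
\[
-2\kappa\gamma ab=\bra{w_+}N\ket{v_-}=\tr(AKB+BKD)=2s(BK)_{22}-2sB_{22}.
\]
As $sB_{22}=\kappa\gamma ab$, we get $(BK)_{22}=0$. The matrix $B$ has rank one and a non-zero second row, so $BKe_2=0$. This means $BKD=0$.

Finally, the exchange $c\leftrightarrow d$ preserves all our hypotheses. It transposes every $M(x,z)$ in the spin basis, and it turns $K^-$ into the symmetric matrix $K^+$. Hence the relations for $K^+$ are the transposes of those for $K^-$.
\end{proof}

\subsection{The commutation relation}

For $0\leqslant j\leqslant L$, let $\iota_j$ and $\iota_j'$ be the maps $V^L\to V^{L+1}$ that insert $\ket{v_-}$ and $\ket{v_+}$, respectively, after the first $j$ sites. They commute with all matrices on $V_0$, whose subscript $0$ we omit.

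\begin{proposition}\label{prop:TQ}
We have $\T\Q=s^2\,\Q\T$.
\end{proposition}
\begin{proof}
First, we consider one site, and claim that
\begin{equation}\label{eq:local}
R_{01}R_{02}\,\q+s\,\q R_{01}=R_{01}D\iota_1+D\iota_0R_{01}.
\end{equation}
Between $\bra{w_\alpha w_\beta}$ and $\ket{v_\epsilon}$, this reads
\[
\delta_{\epsilon-}M_{\alpha-}M_{\beta-}+s\,\delta_{\alpha-}\delta_{\beta-}M_{-\epsilon}
=\delta_{\beta-}M_{\alpha\epsilon}D+\delta_{\alpha-}DM_{\beta\epsilon}.
\]
Three of these eight equations are trivial. The other five are the relations \eqref{eq:algebra}.

Second, we consider one row. Put $W_j=R_{01}\cdots R_{0j}\,D\iota_j\,R_{0,j+1}\cdots R_{0L}$. Applied at the site $j$, \eqref{eq:local} gives $\bar U\q_j+s\,\q_j\bar U=W_j+W_{j-1}$. The alternating sum over $j$ telescopes to the first of the identities
\begin{align*}
\bar U\Q+s\,\Q\bar U&=-\iota_0D\bar U+(-1)^L\iota_L\bar UD,\\
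U\Q+s\,\Q U&=-\iota_0UD+(-1)^L\iota_LDU.
\end{align*}
The second follows in the same way, since \eqref{eq:algebra} is invariant under reversing the order of products.

Third, we combine the two rows. With $\U=UK^-\bar U$, we have
\begin{align*}
\U\Q-s^2\Q\,\U&=UK^-(\bar U\Q+s\,\Q\bar U)-s\,(U\Q+s\,\Q U)K^-\bar U\\
&=-\bigl(U\iota_0K^-D-s\,\iota_0UDK^-\bigr)\bar U+(-1)^L\bigl(U\iota_LK^-\bar UD-s\,\iota_LD\,\U\bigr).
\end{align*}
The definitions of $B$ and $D$ give $U\iota_0=\iota_0UD+\iota_0'UB$ and $U\iota_L=\iota_LDU+\iota_L'BU$. Since $s-D=A$, the two brackets are equal to
\[
\iota_0'UBK^-D-\iota_0UDK^-A\qquad\text{and}\qquad \iota_L'B\,\U D-\iota_LD\,\U A .
\]
By Lemma~\ref{lem:K}, the first is zero, and the second becomes zero when we multiply by $K^+$ and take the trace over $V_0$.
\end{proof}

\subsection{The eigenvalue}

\begin{proposition}\label{prop:EV}
We have $\T\ket\Psi=\Lambda_L\ket\Psi$.
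\end{proposition}
\begin{proof}
In the spin basis, $R$ and $K^\pm$ are symmetric and $\bar U=U^t$. Hence $\T$ is symmetric. As $\Q$ is real, the transpose of Proposition~\ref{prop:TQ} is $\Q^\dagger\T=s^2\T\Q^\dagger$. Since $s\neq0$, these two relations show that $\T$ maps singlets to singlets. By Theorem~\ref{thm:1}, $\T\ket\Psi=\Lambda\ket\Psi$ for some number $\Lambda$.

By Proposition~\ref{prop:TQ} and \eqref{eq:closed}, the covector $\bra{w_+}^{\otimes L}\T$ vanishes on $\im\Q$. So \eqref{eq:Psi} gives
\[
\Lambda=\bra{w_+}^{\otimes L}\,\T\,\ket{v_+}^{\otimes L}=\tr\bigl(K^+\Phi^L(K^-)\bigr).
\]
Here $\Phi(K)=AKA+BKC$ is the contraction of $RK_0R$ with $\bra{w_+}$ and $\ket{v_+}$.

Let $\mathcal K$ be the space of matrices $K$ with $K_{21}=0$ and $Ke_2\in\ker B$. It contains $K^-$, by Lemma~\ref{lem:K}. For $K\in\mathcal K$, Lemma~\ref{lem:ABCD} gives
\[
\Phi(K)e_1=s^2K_{11}e_1,\qquad \Phi(K)e_2=BKCe_2\in\ker B .
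\]
Thus $\Phi$ preserves $\mathcal K$ and multiplies $K_{11}$ by $s^2$. Furthermore, $Ke_2\in\im B$ and $DK^+B=0$ imply $(K^+K)_{22}=0$. Hence $\tr(K^+K)=K^+_{11}K_{11}$ for all $K\in\mathcal K$, and
\[
\Lambda=s^{2L}K^+_{11}K^-_{11}=s^{2L}\tr(K^+K^-).\qedhere
\]
\end{proof}

\section{The largest eigenvalue}\label{sec:largest}

It remains to locate $\Lambda_L$ in the spectrum. We begin with positive weights, and then pass to general ones.

\begin{proof}[Proof of Theorem~\ref{thm:3}]
The matrix $R$ commutes with $\sigma^3\otimes\sigma^3$, so conjugation by $\sigma_1^3\cdots\sigma_L^3$ replaces $y$ by $-y$ in $\T$. This does not change $\Lambda_L$. We may therefore take $y>0$. In \eqref{eq:K}, the coefficients of $\sigma^1$ are then positive, and those of $\sigma^3$ have modulus less than one. So $K^\pm$ have positive entries in the spin basis.

An entry of $\T$ is a sum of non-negative terms, one for each assignment of spins to the inner edges of the two rows. Choose the spins on the inner vertical edges and on the first horizontal edge of each row arbitrarily. The other horizontal spins can then be chosen one after another so that each vertex has an even number of down spins. This term is positive, so all entries of $\T$ are positive.

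The eigenvector $\ket\Psi$ is positive, too. By the Perron--Frobenius theorem, its eigenvalue $\Lambda_L$ is simple and equal to the spectral radius of $\T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
In view of Proposition~\ref{prop:EV}, only the non-degeneracy is left. Rescale the weights so that $ab=1$, and put $\tau=a^2+b^2$. By \eqref{eq:quadric}, they are parameterised by
\[
(a\pm b)^2=\tau\pm2,\qquad (c\pm d)^2=\tau+1-\zeta^2\pm2\zeta .
\]
These four square roots have distinct branch points in $\tau$, so the weights form an irreducible algebraic curve. The function
\[
F=\partial_\lambda\det(\lambda-\T)\big|_{\lambda=\Lambda_L}
\]
is rational on this curve, and vanishes exactly where $\Lambda_L$ is a multiple root. If $\tau>2$ and all four square roots are positive, then the weights are positive and $F\neq0$ by Theorem~\ref{thm:3}. Hence $F$ has finitely many zeros.
\end{proof}

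\paragraph{Exceptional weights.}
The following two examples are not needed for the proofs. They show that Theorem~\ref{thm:2} would be false without its exceptional set.

The first example is real. At $(a,b,c,d)=(1,-1,1,-\zeta)$, the last coefficient of $K^+$ takes the form $0/0$. This singularity is removable, by \eqref{eq:k3} with $c\leftrightarrow d$, and the case $a+b=0$ is explicitly allowed in \cite{HL20}. By continuity, $\Lambda_L=0$, $\T\ket\Psi=0$ and $\T\Q=0$ at this point. For $L\geqslant2$, the eigenspace of $\Lambda_L$ thus contains $\Q V^{L-1}\neq0$ in addition to $\ket\Psi$.

In the second example, no denominator vanishes. In the limit $\zeta=y=1$, with $c=a$ and $d=b$, the $R$-matrix is the permutation operator times $a+b\,\sigma^1\otimes\sigma^1$. Moreover, $K^-=(a+b\sigma^1)^2/(a^2+b^2)$ and $K^+=1+\sigma^1$. Hence
\[
\T=\frac{2}{a^2+b^2}\prod_{j=0}^{L}\bigl(a+b\,\sigma^1_j\sigma^1_{j+1}\bigr)^2,\qquad \sigma_0^1=\sigma^1_{L+1}=1 .
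\]
Take $L=3$ and $ab=1$. The eigenvalue $\Lambda_3=2(\tau+2)^4/\tau$ is simple for generic $\tau$, but it meets the eigenvalue $2(\tau-2)^4/\tau$ at $\tau=2\ii$. Near $(\tau,\zeta)=(2\ii,1)$, the weights and the denominators in \eqref{eq:K} are non-zero, and $F$ is holomorphic in $\tau$ and jointly continuous. By Hurwitz's theorem, $F$ has a zero near $2\ii$ for every $\zeta<1$ close enough to $1$. There, $\Lambda_3$ is a multiple root of the characteristic polynomial.

\section{Conclusion}\label{sec:conclusion}

We have rederived the main results of \cite{HL20} from one explicit identity, the supersymmetric form of the Hamiltonian in Lemma~\ref{lem:h}. The formulas \eqref{eq:det} and \eqref{eq:N} carry this identity over to the $R$-matrix and the $K$-matrices. The commutation relation and the eigenvalue then follow from the algebra of the four blocks $A,B,C,D$.

We leave two questions open. The first concerns the exceptional weights. None of them is real with $ab>0$, because $\T$ is invariant under changing the signs of $c,d$, or of all four weights. We do not know whether any of them is real with $ab<0$ and $a+b\neq0$. The second is the inhomogeneous version of $\Lambda_L$ conjectured in \cite{HL20}. Our argument uses the same blocks at every site, and does not address it.

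\end{document}
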